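\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\stm}[1]{\smallskip\noindent{\bf #1}}
\begin{document}

\title{Multifractal Decay in Dispersing Billiards with Absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rays in a chaotic cavity with partially reflecting walls lose intensity unevenly, and what remains concentrates on a fractal. For finite-horizon Sinai billiards, with a reflection coefficient that may be discontinuous and far from unity, we prove (i) the formula for the information dimension $D_1$ conjectured by Altmann, Portela, and T\'el, (ii) an exact equation for the generalized dimensions $D_q$, and (iii) that uniform absorption or an absorbing segment gives $D_1<2$ and a decay strictly slower than Eyring's formula predicts. No Markov partition or product structure is assumed. The one hypothesis is that, on every orbit, the compensated intensity grows at a lower rate than the stretching. It holds, for instance, for a short absorbing segment of any nonzero reflectivity.
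\end{abstract}
\maketitle

A room falls silent because every reflection removes part of the sound. The classical estimates of the decay rate, due to Sabine and Eyring, take the remaining energy to be evenly spread~\cite{Joyce}. In a chaotic cavity most of it is carried instead by the few rays that have lost least at the walls. These rays form thin filaments, which also shape the resonance states of optical cavities and quantum maps~\cite{Clauss}.

Altmann, Portela, and T\'el~\cite{APT} described this by attaching a flight time $\tau(x)$ and a reflection coefficient $R(x)$ to the collision map $f$. If the decay is compensated at its rate $\kappa$, the intensity density of a billiard evolves as
\begin{equation}\label{op}
\rho_{n+1}(f(x))=R(x)e^{\kappa\tau(x)}\rho_n(x).
\end{equation}
The stationary states are the conditionally invariant measures (c-measures). These authors extended the Kantz-Grassberger relation~\cite{KG} to absorbing 1D maps. For invertible 2D maps with the product structure of the baker map they conjectured
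\begin{equation}\label{conj}
D_{1}=1+\Big(1-\frac{\kappa\bar\tau+\overline{\ln R}}{\bar\lambda_+}\Big)\frac{\bar\lambda_+}{\bar\lambda_-},
\end{equation}
where $\bar\lambda_\pm$ are the mean expansion and contraction rates. They later gave a heuristic derivation based on strips that cross the whole phase space~\cite{Expl}.

For smooth uniformly hyperbolic maps, such relations and the pressure equation for $D_q$ follow from the theory of Gibbs measures~\cite{Bowen,Smooth}. That theory does not apply to a closed billiard: tangent rays cut the strips into pieces of all sizes, the stretching is unbounded, and $R$ may jump. The closest rigorous results construct c-measures for small holes~\cite{DWY}, equilibrium states under a pressure gap~\cite{BD22,Carrand}, and measures of maximal entropy~\cite{BD20,CD}; see the review~\cite{DL}. To our knowledge no dimension of a c-measure has been determined rigorously for such a billiard, even for weak absorption.

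In this Letter we prove Eq.~(\ref{conj}) for Sinai billiards and extend it to the spectrum $D_q$. From Baladi and Demers~\cite{BD20,BD22} we take the pressure gap, the separation of long from short pieces, and the transfer of weight by Cantor rectangles. The main new step is to turn these counts into the masses of square boxes, using an order-convexity of the cylinders in place of a product structure.

We start with the setting. The table is a 2D torus minus finitely many disjoint convex $C^3$ scatterers with curvature $K\ge K_{\min}>0$. The horizon is finite: no trajectory has only tangential collisions. The phase space $\Omega$ has coordinates $x=(s,\theta)$, arc length and collision angle. Brackets denote averages over the invariant probability $d\mu_0\propto\cos\theta\,ds\,d\theta$. We assume that $0<\inf R\le R\le1$ and that $R$ is H\"older continuous on each of finitely many coordinate rectangles that partition $\Omega$. The initial density $\rho_0$, relative to $\mu_0$, lies between two positive constants.

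Let $a_n(x)$ and $t_n(x)$ be the sums of $\ln R$ and $\tau$ over $f^{-1}x,\dots,f^{-n}x$, and let $\Lambda_n(x)=\|D_xf^{-n}\|$. Define
\begin{equation}\label{p}
p(q,\beta)=\limsup_{n\to\infty}\frac1n\ln\big\langle e^{q(a_n+\kappa t_n)}\Lambda_n^{1-\beta}\big\rangle ,
\end{equation}
where $\kappa$ is the unique number for which $p(1,1)=0$. Jensen's inequality gives $\kappa\le\kappa_E\equiv-\langle\ln R\rangle/\langle\tau\rangle$, which is Eyring's rate. The largest ratio of gain to stretching is
\begin{equation}
\sigma=\limsup_{n\to\infty}\,\sup_x\frac{a_n(x)+\kappa t_n(x)}{\ln\Lambda_n(x)}\ge0 .
\end{equation}
As in~\cite{APT}, bars denote intensity-weighted averages along trajectories, e.g., $\bar\tau=\lim\langle\rho_nt_n\rangle/(n\langle\rho_n\rangle)$. A {\it limit state} $\mu_c$ is a normalized weak limit point of the measures $\rho_n\mu_0$ or of their Ces\`aro means. Its dimensions are defined by $\sum_Q\mu_c(Q)^q=\epsilon^{(q-1)D_q+o(1)}$, where $Q$ runs over a grid of squares of side $\epsilon$. For $q=1$ the Shannon entropy of the grid is used.

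\stm{Theorem.} {\it Suppose that $\sigma<1$.

(a) $\langle\rho_n\rangle$ stays between positive constants, and the Ces\`aro limit states are c-measures. The total intensity at time $t$ is $e^{-\kappa t+o(t)}$.

(b) The barred averages exist and $\bar\lambda_+=\bar\lambda_-\equiv\bar\lambda$. Every limit state has
\begin{equation}\label{D1}
D_1=2-\frac{\kappa\bar\tau+\overline{\ln R}}{\bar\lambda}>1 ,
\end{equation}
and this is its local dimension almost everywhere.

(c) Every limit state has $D_0=2$. For $q>0$ the equation $p(q,\beta)=0$ has a unique positive root $\beta_q$, and
\begin{equation}\label{Dq}
D_q=2-\frac{\beta_q-1}{q-1}
\end{equation}
whenever $q\ne1$ and $\beta_q>q\sigma$. The last inequality holds for all $q<1/\sigma$.

(d) If $R\not\equiv1$ and its values are integer powers of one number, then $D_1<2$ and $\kappa<\kappa_E$.}

\smallskip
Part (d) includes uniform absorption and an absorbing segment. The hypothesis $\sigma<1$ does not require $R$ to be close to unity. The Supplemental Material (SM) verifies it in two situations.

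(A) Let $\lambda_{\min}=\tau_{\max}^{-1}\ln(1+2K_{\min}\tau_{\max})$. Then $\sigma\le\kappa/\lambda_{\min}$, so the explicit condition $\kappa_E<\lambda_{\min}$ suffices. If $R=1$ outside a short enough segment, then $\sigma<1$ however small $R>0$ is on the segment.

(B) If the ratio $\sigma$ is attained by a periodic orbit that avoids tangencies and the edges of the rectangles, then $\sigma<1$ and Eq.~(\ref{Dq}) holds for {\it all} $q>0$, $q\neq1$.

We now prepare the proof. The reflection $I(s,\theta)=(s,-\theta)$ preserves $\mu_0$ and satisfies $f^{-1}=IfI$. We work in the reflected picture. There $\Lambda_n=\|Df^n\|$ and $a_n+\kappa t_n=S_ng\equiv\sum_{j<n}g\circ f^j$, with $g=\ln R\circ I\circ f+\kappa\tau$. Up to a bounded factor, $\rho_n\mu_0$ becomes $e^{S_ng}\mu_0$. Positive constants are written $c,C$, and $\asymp$ means equality up to such constants.

An {\it unstable curve} is a $C^2$ curve with slope in $[K_{\min},K_{\max}+1/\tau_{\min}]$ and curvature below a fixed bound. Stable curves are their mirror images. In the SM we construct nested countable partitions of $\Omega$, up to null sets, into {\it cells} $[w]$ labeled by words $w$ of length $n=|w|$. For parameters $\xi=(u,v,\beta)$ with $\beta>0$, put
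\[
\psi=u\ln R\circ I\circ f+v\tau,\qquad \omega(w)=\sup_{[w]}e^{S_n\psi}\Lambda_n^{-\beta},
\]
and let $\Lambda(w)=\sup_{[w]}\Lambda_n$.

\stm{Lemma 1.} {\it Cells are open and connected. If an increasing segment joins two points of a cell, the coordinate rectangle they span lies in the cell. On $[w]$, $S_n\psi$ and $\ln\Lambda_n$ vary by $O(1)$, and $f^n$ stretches increasing curves by a factor $\asymp\Lambda(w)\ge ce^{\chi n}$, $\chi>0$, to a length $O(1)$. If $[ww']\neq\varnothing$, then $\omega(ww')\asymp\omega(w)\omega(w')$. The sums $Z_n=\sum_{|w|=n}\omega(w)$ are finite.}

\smallskip
By submultiplicativity the limits
\[
P=\lim\frac1n\ln Z_n,\qquad b=\lim\frac1n\ln\sup_{|w|=n}\omega(w)
\]
exist, and $Z_n\ge ce^{nP}$. We say that there is a {\it gap} if $b<P$.

Given a set $X$ and $\delta>0$, put $U_w=f^{|w|}(X\cap[w])$. Among the words with $U_w\ne\varnothing$, call $w$ {\it long} if ${\rm diam}\,U_w\ge\delta$, and {\it thin} if none of its nonempty proper prefixes is long. Let $Z_n(X)$ be the total weight of these words of length $n$, and $L_n(X)$ that of the long ones, with $L_0=1$.

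\stm{Lemma 2.} {\it For $b'>b$ and small $\delta$, the thin words of length $n$ have total weight at most $Ce^{nb'}$, uniformly in $X$.}

\stm{Lemma 3.} {\it Assume a gap and fix a small $\delta$. Then $Z_n\le Ce^{nP}$. For every unstable curve $W$ of diameter at least $\delta$ and every $n$,
\begin{equation}\label{low}
\int_We^{S_n\psi}\Lambda_n^{1-\beta}\,dl\ge ce^{nP},
\end{equation}
and $L_k(W)\ge ce^{kP}$ for some $k\in[n-C,n]$. The constants are locally uniform in $\xi$.}

\stm{Lemma 4.} {\it Where there is a gap, $P$ is $C^1$. Let $F$ be the sum of $\ln R$, the sum of $\tau$, or $-\ln\Lambda_n$, and let $\bar F$ be the corresponding partial derivative of $P$. For $\eta>0$ and $r\ge0$, the words with $|F-n\bar F|>\eta n+r$ have total weight at most $Ce^{nP-c(n+r)}$.}

\smallskip
The lemmas are proved in the SM. The Theorem follows in four steps ({\bf I-IV}).

{\bf I.} We first identify the decay rate. Write $P(q,\beta)$ for $P$ at $\xi=(q,q\kappa,\beta)$. By Lemma 1, the integral of $e^{S_n\psi}\Lambda_n^{1-\beta}$ over $W\cap[w]$ is at most $C\omega(w)$ for any unstable curve $W$. Foliating $\Omega$ by parallel unstable segments gives $p\le P$. By (\ref{low}), $p=P$ whenever there is a gap.

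If $q\ge0$ and $\beta>q\sigma$, then $b<0$ by the definition of $\sigma$. There is thus a gap at every such point at which $p$ or $P$ vanishes. In particular $P(0,1)=P(1,1)=0$, and Lemma 3 gives $\langle\rho_n\rangle\asymp1$.

Lemma 4 shows that $\overline{\ln R}$, $\bar\tau$, and $\bar\lambda$ exist and equal $\partial_uP$, $\partial_vP$, and $-\partial_\beta P$ at $(1,\kappa,1)$. The forward and backward stretching of an orbit segment differ by the ratio of $\cos\theta$ at its two ends. The weighted mean of $1/\cos\theta$ is bounded at both ends. At the first end this is because $d\mu_0/\cos\theta\propto ds\,d\theta$. At the other it is because $U_w$ has length $O(\cos\theta)$ when $X$ is an unstable curve (SM). Hence $\bar\lambda_+=\bar\lambda_-$.

At time $t$ a ray has made $n\le Ct$ collisions, with $|t_n-t|\le\tau_{\max}$. The total intensity is therefore at most $Cte^{-\kappa t}$. For a lower bound take $n=\lceil t/(\bar\tau-\eta)\rceil$. By Lemma 4, most of $\rho_n$ has $t\le t_n\le n(\bar\tau+\eta)$. Since $R\le1$, the intensity is at least $ce^{-\kappa n(\bar\tau+\eta)}$. Let $\eta\to0$.

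{\bf II.} Next we bound the box sums from above. Let $m(w)$ be the weight at $(q,\beta)=(1,1)$. For an unstable curve $X=W$ and $n\ge|w|$,
\begin{equation}\label{line}
\int_{W\cap[w]}e^{S_ng}dl\asymp m(w)\int_{U_w}e^{S_{n-|w|}g}dl\le Cm(w).
\end{equation}
Let $\gamma_q$ be the root of $P(q,\gamma_q)=0$, and $\omega_q$ the weight at $(q,\gamma_q)$. Then $m^q\asymp\omega_q\Lambda^{\gamma_q-q}$.

Since $m(w)$ is exponentially small in $|w|$, $P(q,q)$ is positive for $q<1$ and negative for $q>1$. By convexity, $P(q,1)\le0$ for $q<1$ and $P(q,1)\ge0$ for $q>1$. Thus
\[
q<\gamma_q\le1\quad(0<q<1),\qquad 1\le\gamma_q<q\quad(q>1),
\]
and so $\gamma_q>q\sigma$ for $q<1/\sigma$. By step {\bf I}, $\gamma_q=\beta_q$ as soon as either exceeds $q\sigma$. The root $\beta_q$ also exists for every $q>1$, because $p(q,1)\ge0$ and $p$ is continuous and strictly decreasing to $-\infty$ in $\beta$.

Fix a small $\delta_1$. Let $\mathcal S$ consist of the words at which $\Lambda$ first reaches $\delta_1/\epsilon$. Their cells partition $\Omega$ and their lengths are $O(|\ln\epsilon|)$. Since $P(q,\gamma_q)=0$, all words of such lengths have total weight $\sum\omega_q\le\epsilon^{-o(1)}$.

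Let $Q^*$ be the open $3\times3$ block around $Q$. Foliate it by parallel unstable segments $W_y$, where $y$ ranges over a set of measure $O(\epsilon)$. Equation (\ref{line}) is uniform in $n$, so every limit state satisfies
\begin{equation}\label{box}
\mu_c(Q)\le C\int dy\sum_{w\in\mathcal S,\ [w]\cap W_y\ne\varnothing}m(w).
\end{equation}

Let $q<1$. By Lemma 1, two points of a cell of $\mathcal S$ that are joined by an increasing segment are $O(\epsilon)$ apart. The cell therefore meets $O(1)$ squares on each rising diagonal of the grid, and $O(1/\epsilon)$ squares in all. Subadditivity of the $q$th power gives
\[
\sum_Q\mu_c(Q)^q\le C\epsilon^{q-1}\sum_{w\in\mathcal S}m(w)^q .
\]
Sum over the last letter of $w$, which costs a constant factor. The remaining prefix has $\Lambda<\delta_1/\epsilon$, and hence $m^q\le C\epsilon^{q-\gamma_q}\omega_q$. We obtain
\begin{equation}\label{up}
\sum_Q\mu_c(Q)^q\le\epsilon^{2q-1-\gamma_q-o(1)} .
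\end{equation}

Let $q>1$, and take $\eta>0$ with $\eta'\equiv\eta(q-1)<q-\gamma_q$. If $\delta_1$ is small, the words in (\ref{box}) are thin for $X=W_y$. Lemma 2 with $\psi=0$ and $\beta=\eta$ then gives $\sum\Lambda(w)^{-\eta}\le C$. By H\"older's inequality and $\Lambda\ge\delta_1/\epsilon$,
\[
\Big(\sum m\Big)^q\le C\sum m^q\Lambda^{\eta'}\le C\epsilon^{q-\gamma_q-\eta'}\sum\omega_q .
\]
Jensen's inequality in $y$ adds a factor $C\epsilon^{q-1}$. A line of the foliation meets a cell of $\mathcal S$ in an interval of length $O(\epsilon)$, so each such pair contributes to $O(1)$ squares. Summing over $Q$ and letting $\eta\to0$ gives (\ref{up}) again.

A curve of finite length meets $O(1/\epsilon)$ squares. By (\ref{up}) with $q>1$ and H\"older's inequality, its mass is at most $\epsilon^{(q-\gamma_q)/q-o(1)}$, and hence zero. The discontinuities of $f$, $\tau$, and $R$ are thus null, and we may pass to the Ces\`aro limit in Eq.~(\ref{op}). This completes (a).

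{\bf III.} We now prove the matching lower bound when $\beta_q>q\sigma$. There is then a gap at $(q,\beta_q)$. Put $\lambda_q=-\partial_\beta P>0$ and $n=\lceil(1+\eta)|\ln\epsilon|/\lambda_q\rceil$.

In the band $|\theta|<\pi/4$ take $\asymp1/\epsilon$ parallel unstable segments $W$ of fixed length, spaced a large multiple of $\epsilon$ apart. By Lemmas 3 and 4, each $W$ carries long words of one common length $n-O(1)$ such that
\[
\sum\omega_q(w)\ge c,\qquad \epsilon^{-1}\le\Lambda(w)\le\epsilon^{-1-2\eta}.
\]
For such a word, $W\cap[w]$ has length $\asymp1/\Lambda(w)$. By Lemma 1, its middle third spans a closed rectangle $B_w\subset[w]$ whose sides are $\asymp1/\Lambda(w)$.

The central segments of $B_w$ parallel to $W$ have images under $f^{|w|}$ of length at least $c$. Equation (\ref{line}), together with (\ref{low}) for a smaller $\delta$, gives $\mu_c(B_w)\ge c\,m(w)/\Lambda(w)$. Therefore
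\[
\mu_c(B_w)^q\ge c\,\omega_q(w)\,\epsilon^{2q-\beta_q+C\eta}.
\]
The rectangles are disjoint. Each meets $O(1)$ squares, and each square meets $O(\epsilon^{-4\eta})$ rectangles. Summing over words and segments gives
\[
\sum_Q\mu_c(Q)^q\ge c\,\epsilon^{2q-1-\beta_q+C'\eta}.
\]
With (\ref{up}), this proves Eq.~(\ref{Dq}). Equation (\ref{low}) also shows that every open set has positive mass, so $D_0=2$.

{\bf IV.} Finally we let $q\to1$. By Lemma 4 and the implicit function theorem,
\[
\beta_1=1,\qquad \beta'_1=(\kappa\bar\tau+\overline{\ln R})/\bar\lambda\le\sigma<1 .
\]
The Shannon entropy of the grid lies between its R\'enyi entropies of orders below and above 1. Hence $D_1$ exists and equals $2-\beta_1'$. The exponent of the box sums is differentiable at $q=1$, so Ngai's theorem~\cite{Ngai} shows that $D_1$ is the local dimension almost everywhere. This proves (b), and with it Eq.~(\ref{conj}).

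For (d), suppose that $\kappa=\kappa_E$, i.e., $\langle g\rangle=0$. Since $\langle e^{S_ng}\rangle\le C$, we get $\langle|S_ng|\rangle\le2C$. A cocycle with tight distributions is a measurable coboundary~\cite{Schmidt}, so $g=h\circ f-h$. Suppose the values of $R$ are powers of $R^*<1$, and set $\alpha=2\pi/\ln R^*$. Then $e^{i\alpha\kappa\tau}=e^{i\alpha h\circ f}/e^{i\alpha h}$. This makes $e^{i\alpha[h(x)+\kappa t]}$ an eigenfunction of the billiard flow with nonzero frequency, which is impossible because the flow is mixing~\cite{CM}.

Thus $\langle g\rangle<0$. The convex function $P(q,1)$ vanishes at $q=0$ and $q=1$, and by Lemma 4 its slope at $0$ is $\langle g\rangle$. Its slope at $1$, which is $\kappa\bar\tau+\overline{\ln R}$, must then be positive. This proves (d).

In summary, the generalized Kantz-Grassberger formula holds in finite-horizon Sinai billiards with $\sigma<1$, in spite of their singularities. It is the $q\to1$ case of Eq.~(\ref{Dq}), which expresses $D_q$ through averages over the closed billiard. Three questions remain open here. We have not shown that the limit state is unique, although all limit states share the dimensions found above. We have not treated $\sigma\ge1$, or orders $q$ with $\beta_q\le q\sigma$. And the proof does not cover focusing tables such as the cardioid simulated in~\cite{APT}.

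\begin{widetext}
\section{Supplemental Material}

\section{Cells and distortion}

We use four known facts about finite-horizon Sinai billiards, together with their time reversals.

(F1) With the index 1 referring to $f(x)$, the derivative is~\cite[Ch.~2]{CM}
\[
Df=-\frac{A}{\cos\theta_1},\qquad
A=\begin{pmatrix}\tau K+\cos\theta&\tau\\ \tau KK_1+K\cos\theta_1+K_1\cos\theta&\tau K_1+\cos\theta_1\end{pmatrix}.
\]
The entries of $A$ lie between positive constants. So $f^n$ preserves increasing directions ($ds\,d\theta\ge0$), and it stretches them by at least $ce^{\chi n}$. Smooth pieces of the images of unstable curves are unstable curves, and they are uniformly short if the original curve is short~\cite[Ch.~4]{CM}.

(F2) The singular set of $f$ consists of $\partial\Omega$ and finitely many decreasing curves. Each of these continues, within the singular set, to a decreasing curve with both ends on $\partial\Omega$~\cite[Ch.~4]{CM}.

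(F3) There is $K_0$ such that, for each $n$, the singularities of $f^n$ cut any short enough unstable curve into at most $K_0n+1$ pieces~\cite[Lemma 5.2]{Chernov}.

(F4) For each $\delta>0$ there are $N$ and $C$ with the following property. If $W$ is unstable and $V$ is stable, both of diameter at least $\delta$, then some $x\in W$ has $f^Nx\in V$, no tangency up to time $N$, and $\Lambda_N(x)\le C$.

Fact (F4) is the crossing property of Cantor rectangles~\cite[Lemmas 7.87--7.90]{CM}, as used in~\cite[Sec.~5]{BD20}. Both curves properly cross members of a finite family of such rectangles. For a fixed large $N$, a homogeneous component of $f^NW$ crosses each member. The length of this component is bounded below, which keeps its $N$ collisions away from grazing and bounds $\Lambda_N$.

Cut $\Omega$ into open {\it boxes} by finitely many horizontal and vertical lines, including all discontinuities of $R\circ I$. Make the boxes narrower than the part of any scatterer that is hidden from any neighboring one. The image of a curve on which $f$ is continuous then cannot leave a box and reenter it around the scatterer. Stable and unstable curves are always taken between two consecutive vertical lines.

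Cut the boxes further into {\it strips} along $\theta=0$ and along the lines $-\ln\cos\theta=k^{1/3}$, $k\ge1$. A strip has height $O(\cos\theta)$. Let $D$ range over the finitely many components of the sets $B\cap f^{-1}B'$, with $B,B'$ boxes and the singular set removed. A letter is a pair $(D,H)$ with $H$ a strip. The word $w=(D_0,H_1)\cdots(D_{n-1},H_n)$ has the cell
\[
[w]=\{x:\ f^jx\in D_j,\ f^{j+1}x\in H_{j+1}\ \text{for }0\le j<n\}.
\]
Only nonempty cells are counted.

{\it Proof of Lemma 1.} Call a subset of a box {\it up-convex} if, whenever two of its points are joined by an increasing segment, it contains the coordinate rectangle they span. Define {\it down-convex} in the same way with decreasing segments.

Let $x,y\in D$ span such an increasing rectangle. A singular point in it would, by (F2), lie on a curve separating $x$ from $y$ in $B$. So $f$ is continuous on the rectangle. For $z$ in it, the broken line $xzy$ maps to an increasing curve with both ends in $B'$, and this curve stays in $B'$. Hence $D$ is up-convex. Iterating the broken line shows that every $[w]$ is up-convex. By time reversal, $fD$ and $f^n[w]$ are down-convex. In particular, an unstable curve meets $[w]$ in a single arc, and a stable curve meets $f^n[w]$ in a single arc.

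Connectedness (cf.~\cite[Lemma 3.3]{BD20}) follows by induction from this observation: if $E$ is open, connected, and down-convex, and $E'$ is open, connected, and up-convex, then $E\cap E'$ is connected. To see it, take $x,y\in E\cap E'$. By symmetry we may assume that they span an increasing rectangle, which then lies in $E'$. Consider the nearest point of this rectangle to a point $z\in E$. It is $x$, $y$, or $z$, or else it lies in a decreasing rectangle spanned by $z$ and $x$ or by $z$ and $y$. In each case it belongs to $E$. Projecting a path in $E$ from $x$ to $y$ therefore gives a path in $E\cap E'$.

For $x,y\in[w]$, the segment from $f^jx$ to $f^jy$ is increasing or decreasing. It can accordingly be iterated forward to time $n$ or backward to time 0, and it remains a monotone curve in a box. Its length thus satisfies $d_j\le Ce^{-\chi\min(j,n-j)}$.

On each $D$, the function $\psi$ and the entries of $A$ are H\"older functions of $(x,fx)$. Within the $k$th strip, at distance $d$, the variation of $\ln\cos\theta$ is at most
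\[
C\min\{(k+1)^{-2/3},\ d\,e^{(k+1)^{1/3}}\}\le C(1+|\ln d|)^{-2}.
\]
All these variations are summable over $j$, uniformly in $n$. In a product of the matrices $A$ all entries are comparable, and relative changes of the factors accumulate multiplicatively. This gives the distortion, stretching, and product statements. Finally, $Z_1\le C\sum_ke^{-\beta k^{1/3}}<\infty$ and $Z_n\le C^nZ_1^n$. $\square$

The pressure $P$ is convex in $\xi$. It is finite, since it is bounded below through Jensen's inequality and $\langle\ln\Lambda_1\rangle<\infty$. Hence it is continuous.

\section{Uniform bounds on the partition sums}

{\it Proof of Lemma 2.} Let $\mathcal F$ be a finite set of words of length $M$. We claim that every set of small enough diameter meets at most $CM^2$ of their cells, with $C$ independent of $M$ and $\mathcal F$. By compactness it suffices to count the cells whose closures contain a given point.

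These cells are open and connected, so they all meet the boundary of a tiny parallelogram with unstable sides around the point. By (F3), the singularities cut each side into at most $K_0M+1$ pieces. Each of the first $M$ images of a piece, like the piece itself, is a tiny increasing curve. It crosses at most two of the finitely many lines that bound the boxes and strips used by $\mathcal F$. A piece therefore meets at most $2M+3$ cells of $\mathcal F$, which proves the claim.

Let $C_0\ge1$ be the constant in $\omega(ww')\asymp\omega(w)\omega(w')$. Choose $M$ so large that $C_0CM^2\sup_{|w|=M}\omega\le e^{Mb'}/4$. Then choose $\mathcal F$ so that the other words of length $M$ have total weight at most $e^{Mb'}/(4C_0)$. For small $\delta$, appending $M$ letters to a word with ${\rm diam}\,U_w<\delta$ multiplies the total weight by at most $e^{Mb'}/2$. The first letter and the last incomplete block of a thin word cost a constant. The spare factor 2 makes the result locally uniform in $\xi$. $\square$

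Splitting each word at its last long prefix gives
\begin{equation}\label{conv}
Z_n(X)\le C\sum_{j=0}^ne^{(n-j)b'}L_j(X).
\end{equation}
The same proof works backward in time, with the sets $f^{-|w|}(X\cap f^{|w|}[w])$ and with suffixes in place of prefixes. We denote the corresponding sums by $Z^-_n(X)$ and $L^-_n(X)$.

{\it Proof of Lemma 3.} Add a constant to $\psi$ so that $P=0$, and take $b<b'<0$. Choose a finite grid of stable segments $V_i$, with two slopes, whose meshes have diameter less than $\delta$. Since $f^j[w]$ is connected, it meets the grid if $w$ is long for $X=\Omega$. Thus
\[
L_j(\Omega)\le\sum_iZ^-_j(V_i)\qquad(j\ge1).
\]
If $w$ is backward long for $V_i$, then $[w]$ contains a stable curve of diameter at least $\delta$. By (F4), and because $[w]$ is open, there is a word $w'$ of length $N$ and weight at least $c$ such that $W$ meets $[w'w]$. Hence
\[
L^-_j(V_i)\le CZ_{N+j}(W)\qquad(j\ge0).
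\]
Combine these two bounds with (\ref{conv}), applied in turn to $\Omega$, to $V_i$ backward, and to $W$. The result is
\begin{equation}\label{chain}
Z_n\le C\sum_{j=0}^{n+N}(j+1)^2e^{jb'}L_{n+N-j}(W).
\end{equation}
So every $W$ of diameter at least $\delta$ has a time $k(W)\le n+N$ with $L_{k(W)}(W)\ge c_1Z_n$.

Suppose that $c_1Z_n>C_0$. Then $k(W)\ge1$. Apply the same choice to each long curve $U_w$, and repeat this $r$ times. We obtain distinct words of length at most $r(n+N)$ and of total weight at least $(c_1Z_n/C_0)^r$. Since $P=0$, all words of these lengths together weigh only $e^{o(r)}$. This contradiction gives $Z_n\le C_0/c_1$.

Now $L_k\le C$ and $Z_n\ge c$, so a bounded number of the first terms in (\ref{chain}) must sum to at least $c$. This is the assertion about $L_k(W)$; for small $n$ take $k=0$.

It remains to follow each long curve $U$ through the last $n-k\le C$ steps. Its image consists of boundedly many monotone curves, so $\int_U\Lambda_{n-k}\,dl\le C$. Hence $\Lambda_{n-k}\asymp1$ on half of $U$, and (\ref{low}) follows. All choices are locally uniform in $\xi$. $\square$

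Equation (\ref{low}) also implies $Z_n(W)\ge ce^{nP}$.

\section{Differentiability of the pressure}

{\it Proof of Lemma 4.} Differentiability under a product estimate is known for quasi-Bernoulli measures~\cite{Heurteaux}. Here we argue directly. The gap is an open condition and $P$ is convex, so it suffices to exclude a corner along each line $\xi+ye$.

Normalize $P(\xi)=0$, and suppose that the one-sided slopes are $h_-<h_+$. Let $F(w)$ be the observable conjugate to $e$, evaluated at some point of $[w]$. It is additive up to $O(1)$. Give the words of length $n$ the probabilities $\omega(w)/Z_n$. Split $w=w'w''$ with $|w'|=k$, and put
\[
Y_1=\frac{h_+k-F(w')}{n},\qquad Y_2=\frac{F(w'')-h_-(n-k)}{n}.
\]
Apply the upper bound of Lemma 3 at $\xi+y_1e/n$ and at $\xi-y_2e/n$. For fixed $y_1,y_2\ge0$ and large $n$ it gives
\[
\mathbb E\,e^{-y_1Y_1-y_2Y_2}\le C,
\]
with $C$ independent of $y_1$, $y_2$, and $k$.

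Fix $z\in(0,1)$ and $y>0$. Lemma 3 at $\xi+ye/n$ provides a time $k=zn+O(1)$ at which the long words on a fixed curve weigh at least $ce^{kh_+y/n}$. Continue each of them with the parameter $\xi-ye/n$. The continuations weigh at least $ce^{-(n-k)h_-y/n}$. For large $n$ we thus have
\[
\mathbb E\,e^{-y(Y_1+Y_2)}\ge c,
\]
with $c$ independent of $y$ and $z$.

On the event $|Y_1-Y_2|>\eta$, we have $e^{-y(Y_1+Y_2)}\le e^{-y\eta}(e^{-2yY_1}+e^{-2yY_2})$. On its complement we use the Cauchy-Schwarz inequality. Together,
\[
c\le2Ce^{-y\eta}+\big[C\,\mathbb P(|Y_1-Y_2|\le\eta)\big]^{1/2}.
\]
Taking $y$ large gives $\mathbb P(|Y_1-Y_2|\le\eta)\ge c'$ for large $n$, with $c'$ independent of $z$ and $\eta$. But
\[
F(w)/n=zh_++(1-z)h_-+Y_2-Y_1+o(1).
\]
Choose more than $1/c'$ values of $z$, and then $\eta$ so small that the corresponding events are disjoint. Their probabilities sum to more than 1, a contradiction.

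The tail bound is now Chernoff's inequality, applied with $Z_n\le Ce^{nP}$ at $\xi\pm ye$ for a small fixed $y$. $\square$

\section{Systems with $\sigma<1$}

(A) A flight of duration $\tau$ stretches a dispersing wave front by at least $1+2K_{\min}\tau$~\cite[Ch.~4]{CM}. By concavity of the logarithm this is at least $e^{\lambda_{\min}\tau}$. Thus $\Lambda_n\ge ce^{\lambda_{\min}t_n}$, and $a_n\le0$ gives $\sigma\le\kappa/\lambda_{\min}$.

If $R=1$ outside a segment, then $e^{a_n}=1$ for the rays that avoid it. So $\kappa\tau_{\min}$ is at most the escape rate per collision of the table with that segment opened as a hole. This escape rate tends to zero as the hole shrinks to a point~\cite{DWY}.

(B) Take a periodic orbit as in the main text, with mean gain $g_0$ and Lyapunov exponent $\lambda_0$ per collision. Apply (F4) to pieces of its local unstable and stable manifolds. This gives a transverse homoclinic orbit without tangencies. By the Smale-Birkhoff theorem, the periodic orbit lies in an infinite transitive basic set that stays away from tangencies.

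Let $\tilde g\le g$ be H\"older and equal to $g$ near the periodic orbit. By the volume lemma~\cite{Bowen}, $p(q,\beta)$ is at least the pressure of $q\tilde g-\beta\ln\|Df|_{E^u}\|$ on the basic set. The equilibrium state of this potential is unique and fully supported~\cite{Bowen}, so it is not the periodic measure. Therefore
\begin{equation}\label{per}
p(q,\beta)>qg_0-\beta\lambda_0\qquad(q,\beta>0).
\end{equation}
Suppose that $\sigma=g_0/\lambda_0$. Taking $q=\beta=1$ gives $\sigma<1$. If $\sigma>0$, taking $\beta=q\sigma$ gives $\beta_q>q\sigma$ for every $q>0$. If $\sigma=0$, that inequality is trivial.

As an example, let $R=1$ on small rectangles around such an orbit and $R=R^*$ elsewhere. By (\ref{per}), $\kappa$ and $g_0/\lambda_0\ge0$ are bounded independently of $R^*$. By hyperbolicity, each stay in the rectangles adds $O(1)$ to $S_ng-(g_0/\lambda_0)\ln\Lambda_n$. Each collision outside adds at most $\ln R^*+O(1)$. For all small enough $R^*$ this quantity is therefore bounded above on every orbit, and (B) applies.
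\end{widetext}

\end{document}
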